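\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Oldtheorem}{Theorem}
\renewcommand{\theOldtheorem}{\Alph{Oldtheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Bohr sets in threefold sumsets via invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Griesmer, Le and L\^e. Let $G$ be an abelian group and let $\phi_1,\phi_2,\phi_3$ be endomorphisms with finite index images. Then there is a Bohr set, with uniform bounds on its rank and radius, in
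\begin{enumerate}
\item $\phi_1(A)+\phi_2(A)+\phi_3(A)$, whenever $\phi_1+\phi_2+\phi_3=0$ and $A$ has positive upper Banach density;
\item $\phi_1(A_i)+\phi_2(A_i)-\phi_2(A_i)$, for some cell $A_i$ of any finite partition of $G$;
\item $B+C+A_i$, for some cell $A_i$, whenever $B$ and $C$ have positive upper Banach density.
\end{enumerate}
The main result is (1). We prove it by truncating a Fourier series on $G$ itself, without a correspondence principle, a Kronecker factor, or any result on sumsets in compact groups. The proofs do not require $G$ to be countable or the $\phi_j$ to commute; the latter answers a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a discrete abelian group. For $A,B\subset G$ and $s\in\Z$, put $A\pm B=\{a\pm b:a\in A,\ b\in B\}$ and $sA=\{sa:a\in A\}$. A \emph{character} is a homomorphism from $G$ into the unit circle. A finite set $\Lambda$ of characters and a number $\eta>0$ determine the \emph{Bohr set}
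\[
B(\Lambda;\eta)=\{x\in G:|\chi(x)-1|<\eta\text{ for every }\chi\in\Lambda\},
\]
of \emph{rank} $|\Lambda|$ and \emph{radius} $\eta$. We call it a Bohr-$(k,\eta)$ set if $|\Lambda|\le k$. The \emph{upper Banach density} $d^*(A)$ is the supremum of $\mu(1_A)$ over all invariant means $\mu$ on $G$.

Griesmer, Le and L\^e \cite{gll} found Bohr sets in three kinds of threefold sumsets. Our purpose is to prove their results more simply. Sections \ref{sec:Z} and \ref{sec:groups} recall the history, and Section \ref{sec:new} states what is proved here.

\subsection{Previous results in \texorpdfstring{$\Z$}{Z}}\label{sec:Z}

The subject begins with four summands.

\begin{Oldtheorem}[Bogolyubov \cite{bogo}]
For every $\delta>0$ there are $k$ and $\eta$ such that $A+A-A-A$ contains a Bohr-$(k,\eta)$ set whenever $A\subset\Z$ has $d^*(A)=\delta$.
\end{Oldtheorem}

Two summands are not enough. F{\o}lner \cite{folner} showed that $A-A$ covers a Bohr set up to a set of density zero, but by an example of K\v{r}\'{\i}\v{z} \cite{kriz} it need not contain one. Three summands do suffice if the coefficients add up to zero.

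\begin{Oldtheorem}[Bergelson--Ruzsa \cite{br}]\label{th:br}
Given $\delta>0$ and nonzero integers with $s_1+s_2+s_3=0$, there are $k$ and $\eta$ such that $s_1A+s_2A+s_3A$ contains a Bohr-$(k,\eta)$ set whenever $A\subset\Z$ has $d^*(A)=\delta$.
\end{Oldtheorem}

\subsection{Previous results in abelian groups}\label{sec:groups}

Griesmer \cite{griesmer} extended Theorem \ref{th:br} to countable abelian groups, without bounds on the rank and radius. Le and L\^e \cite{ll} proved a version for compact abelian groups, with bounds and with endomorphisms in place of dilations. The main theorem of \cite{gll} is its discrete counterpart.

\begin{Oldtheorem}[{\cite[Theorem 1.2]{gll}}]\label{th:gll}
Suppose that $G$ is countable, and that $\phi_1,\phi_2,\phi_3$ are commuting endomorphisms of $G$ with finite index images and sum $0$. If $d^*(A)>0$, then $\phi_1(A)+\phi_2(A)+\phi_3(A)$ contains a Bohr set whose rank and radius are controlled by $d^*(A)$ and the three indices.
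\end{Oldtheorem}

The only earlier proof that we know has several stages. Furstenberg's correspondence principle turns $A$ into an ergodic system. A theorem of Ackelsberg, Bergelson and Best \cite{abb} reduces the relevant average to the Kronecker factor. A joining enlarges this factor until the $\phi_j$ act on it. Finally, the counting result of \cite{ll}, which rests on a regularity lemma, is applied in the resulting compact group.

The same paper treats two sumsets arising from partitions \cite[Theorems 1.4 and 1.7]{gll}, each by a further correspondence principle. The second of these results strengthens a theorem of Bergelson, Furstenberg and Weiss \cite{bfw}. Question 11.1 of \cite{gll} asks whether commutativity can be dropped from Theorem \ref{th:gll} and from the first partition theorem. Bienvenu, Griesmer, Le and L\^e \cite{bgll} dropped it from the partition theorem, without bounds on the rank and radius, and left the density case open.

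\subsection{New results}\label{sec:new}

We say that a homomorphism $\pi:H\to G$ has \emph{index at most $m$} if $[G:\pi(H)]\le m$. Our main result contains Theorem \ref{th:gll}.

\begin{theorem}\label{th:density}
For every $\delta>0$ and $m\in\N$ there are $k\in\N$ and $\eta>0$ with the following property. Let $G$ be an abelian group, and let $\phi_1,\phi_2,\phi_3$ be endomorphisms of $G$ of index at most $m$ with $\phi_1+\phi_2+\phi_3=0$. If $A\subset G$ has $d^*(A)=\delta$, then
\[
\phi_1(A)+\phi_2(A)+\phi_3(A)
\]
contains a Bohr-$(k,\eta)$ set.
\end{theorem}

The two partition theorems follow from a small part of the same toolkit.

\begin{theorem}\label{th:partition}
Let $\phi_1,\phi_2$ be endomorphisms of an abelian group $G$ of index at most $m$, and let $G=\bigcup_{i=1}^rA_i$ be a partition. Put $c=(2mr)^{-3^r}$. Then for some $i$ the set $\phi_1(A_i)+\phi_2(A_i)-\phi_2(A_i)$ contains a Bohr-$(16m/c^2,c/2)$ set.
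\end{theorem}

\begin{theorem}\label{th:BC}
Let $B,C$ be subsets of an abelian group $G$ with $\beta=d^*(B)d^*(C)>0$, and let $G=\bigcup_{i=1}^rA_i$ be a partition. Then for some $i$ the set $B+C+A_i$ contains a Bohr-$(16r^2/\beta^2,\beta/(2r))$ set.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item Theorems \ref{th:density} and \ref{th:partition} answer \cite[Question 11.1]{gll} in full.
\item The bounds in Theorem \ref{th:density} are of tower type, as in \cite{gll}, and those in Theorem \ref{th:BC} also match \cite{gll}. The bounds in Theorem \ref{th:partition} replace ones that came from the Hales--Jewett theorem.
\item Beyond basic facts about characters, measures and invariant means, we quote only the theorems of Bochner and Krein--Milman.
\end{itemize}
\end{remark}

\subsection{Main ideas of the proofs}

\textbf{Theorem \ref{th:density}}: Let $f=1_A$, and define Fourier coefficients using an extremal invariant mean $\mu$ with $\mu(f)=\delta$. We count triples $a+y$, $a+s_1$, $a+s_2$ in $A$ with $\phi_1(s_1)+\phi_2(s_2)=0$. Each such triple places $\phi_3(y)$ in the sumset. Two choices keep the count short.

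First, we do not parametrize the pairs $(s_1,s_2)$, which is where \cite{gll} needs commutativity. These pairs form a group, and we average over it.

Second, we approximate $f$ by a partial sum $g$ of its Fourier series. The approximants in \cite{gll,ll} take values in $[0,1]$, whereas $g$ may be negative and may be very large. This does no harm if only two of the three copies of $f$ are replaced. The errors then involve only $L^2$ norms, and the main term at $y=0$ is
\[
\mu(fg^2)\ge\frac{\mu(fg)^2}{\mu(f)}\ge\delta^3.
\]
So no conditional expectation is needed, and hence no factor on which the $\phi_j$ must be made to act. The Bohr set is read off from the frequencies of $g$.

The estimates that justify the replacement adapt known techniques, and we prove them in full. Lemma \ref{lem:vdc} is the van der Corput step in the ergodic proof of Roth's theorem, which goes back to Furstenberg \cite{furstenberg}; its closest relatives are \cite[Theorem 3.1]{abb} and the argument in \cite{griesmer}. Proposition \ref{prop:count} finds a gap in the spectrum by pigeonholing and weights the average by a kernel. That device is due to Bourgain \cite{bourgain}; see also \cite{bhmp,green,ll}.

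\textbf{Theorems \ref{th:partition} and \ref{th:BC}}: Here two of the summands supply a positive definite function, and Bogolyubov's argument adds the third, much as in \cite{folner,bg,gll}. For Theorem \ref{th:partition} we multiply the correlation functions of the dense cells, following Bergelson's density version of Schur's theorem \cite{bergelson}. For Theorem \ref{th:BC} we intersect translates of $B$ and $-C$, following Beiglb\"ock \cite{beiglbock}.

\subsection{Outline of the article}

Section \ref{sec:background} contains three standard lemmas, with proofs. Theorem \ref{th:density} is proved in Sections \ref{sec:reduce} and \ref{sec:density}. Theorems \ref{th:partition} and \ref{th:BC} are proved in Sections \ref{sec:partition} and \ref{sec:BC}, which do not depend on Sections \ref{sec:reduce} and \ref{sec:density}. Section \ref{sec:open} asks about the bounds.

\section{Background}\label{sec:background}

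\subsection{Notation and convention}

The letters $G$ and $H$ denote discrete abelian groups. The characters of $G$ form a compact group $\widehat G$ with identity $1$, and every character of a subgroup extends to $G$. For a subgroup $L$, let $L^\perp$ be the group of characters that are trivial on $L$. If $L$ has finite index, then $|L^\perp|=[G:L]$ and $\sum_{\gamma\in L^\perp}\gamma$ vanishes off $L$.

We write $T_xu(a)=u(a+x)$ and $\supp u=\{a:u(a)\ne0\}$. A \emph{trigonometric polynomial} is a finite sum $P=\sum c_\chi\chi$. Its \emph{frequencies} are the $\chi$ with $c_\chi\neq0$, and $\|\widehat P\|_1=\sum|c_\chi|$.

\subsection{Invariant means}

An \emph{invariant mean} is a positive linear functional $\mu$ on $\ell^\infty(G)$ with $\mu(1)=1$ and $\mu(T_xu)=\mu(u)$. We also write $\int u\,d\mu$ for $\mu(u)$; the order of two such integrals is never exchanged. The invariant means form a nonempty weak$^*$ compact convex set, whose extreme points are called \emph{extremal}. Those with $\mu(1_A)=d^*(A)$ form a nonempty closed face. By the Krein--Milman theorem, one of them is extremal.

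Given an invariant mean $\mu$, put
\[
\langle u,v\rangle=\mu(u\overline v),\qquad \|u\|^2=\langle u,u\rangle,\qquad \widehat u(\chi)=\langle u,\chi\rangle.
\]
Invariance gives $\widehat{T_xu}(\chi)=\chi(x)\widehat u(\chi)$. Hence the characters are orthonormal, and Bessel's inequality $\sum_\chi|\widehat u(\chi)|^2\le\|u\|^2$ holds.

\subsection{Positive definite functions}

For a regular complex Borel measure $\sigma$ on $\widehat G$, let $\check\sigma(x)=\int\chi(x)\,d\sigma(\chi)$. A function $\rho:G\to\C$ is \emph{positive definite} if $\sum_{x,x'}z(x)\overline{z(x')}\rho(x-x')\ge0$ for every finitely supported $z$. Bochner's theorem \cite[Section 1.4.3]{rudin} says that this holds if and only if $\rho=\check\sigma$ with $\sigma\ge0$. The next lemma is a form of Wiener's lemma.

\begin{lemma}\label{lem:wiener}
Let $\pi:H\to G$ have index at most $m$, and let $\lambda$ be an invariant mean on $H$. For every regular complex Borel measure $\sigma$ on $\widehat G$,
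\[
\textup{(i)}\quad\lambda(\check\sigma\circ\pi)=\sigma\bigl(\pi(H)^\perp\bigr),
\qquad\qquad
\textup{(ii)}\quad\lambda\bigl(|\check\sigma\circ\pi|^2\bigr)\le m\sum_{\chi}|\sigma(\{\chi\})|^2.
\]
In particular, a positive definite function has nonnegative mean.
\end{lemma}

\begin{proof}
Part (i) is clear if $\sigma$ is concentrated on $\pi(H)^\perp$. By linearity and regularity, we may therefore assume that $\sigma$ is concentrated on a compact set $K$ disjoint from $\pi(H)^\perp$. Choose a finite $S\subset\pi(H)$ on which no $\chi\in K$ is identically $1$. Then $p(\chi)=\prod_{x\in S}\frac12(1+\chi(x))$ satisfies $\max_K|p|<1$, so the transform of $p^n\sigma$ tends to $0$ uniformly as $n\to\infty$. This transform is an average of translates of $\check\sigma$ by elements of $\pi(H)$. Hence $\lambda(\check\sigma\circ\pi)=0$.

For (ii), apply (i) to $\sigma*\tilde\sigma$, where $\tilde\sigma(E)=\overline{\sigma(E^{-1})}$. Its transform is $|\check\sigma|^2$. Its mass at each $\gamma\in\pi(H)^\perp$ is $\sum_\chi\sigma(\{\gamma\chi\})\overline{\sigma(\{\chi\})}$, which has modulus at most $\sum_\chi|\sigma(\{\chi\})|^2$.
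\end{proof}

Extremality is used only through the following lemma. Identity \eqref{eq:ergodic} and its proof appear in \cite[Lemma 2.1]{gll}, where the result is credited to Bj\"orklund and Fish.

\begin{lemma}\label{lem:atoms}
Let $\mu$ be an extremal invariant mean on $G$ and let $u,v\in\ell^\infty(G)$. Then $\langle T_xu,v\rangle=\check\sigma(x)$ for a measure $\sigma$ with $\sigma(\{\chi\})=\widehat u(\chi)\overline{\widehat v(\chi)}$ for every $\chi$.
\end{lemma}

\begin{proof}
The function $x\mapsto\langle T_xu,u\rangle$ is positive definite, so Bochner's theorem and polarization provide $\sigma$. We claim that
\begin{equation}\label{eq:ergodic}
\int\langle T_xu,v\rangle\,d\mu(x)=\mu(u)\overline{\mu(v)}.
\end{equation}
By linearity we may assume $0\le v\le1$. As a function of $u$, the left side is then a positive invariant functional dominated by $\mu$. By extremality it is a multiple of $\mu$, and $u=1$ shows that the multiple is $\mu(v)$.

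Now replace $u,v$ in \eqref{eq:ergodic} by $u\overline\chi,v\overline\chi$. The right side becomes $\widehat u(\chi)\overline{\widehat v(\chi)}$. The left side becomes $\mu(\overline\chi\check\sigma)$, which is $\sigma(\{\chi\})$ by Lemma \ref{lem:wiener}(i) applied to a translate of $\sigma$.
\end{proof}

\subsection{Fej\'er kernels}

These will restrict an average to the elements at which finitely many characters are close to $1$.

\begin{lemma}\label{lem:fejer}
Let $\lambda$ be an invariant mean on $H$, let $\Xi\subset\widehat H$ be finite, and let $n\in\N$. There is a trigonometric polynomial $P\ge0$ on $H$ with $\lambda(P)=1$, $\|\widehat P\|_1\le n^{|\Xi|}$, and $\lambda(P|\xi-1|^2)\le2/n$ for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Let $E$ be the set of products $\prod_{\xi\in\Xi}\xi^{e_\xi}$ with $0\le e_\xi<n$, and put $P=|E|^{-1}\bigl|\sum_{\zeta\in E}\zeta\bigr|^2$. Then $\|\widehat P\|_1=|E|\le n^{|\Xi|}$. Orthonormality gives $\lambda(P)=1$ and $\lambda(P|\xi-1|^2)=|\xi E\triangle E|/|E|$. For $\xi\in\Xi$, the set $E$ is a union of progressions $\{\zeta,\xi\zeta,\dots,\xi^{n-1}\zeta\}$. It therefore splits into whole cosets of the group generated by $\xi$ and maximal progressions of length at least $n$. Each of the latter contributes two elements to $\xi E\triangle E$, and the former contribute none.
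\end{proof}

\section{Reducing triple correlations to trigonometric polynomials}\label{sec:reduce}

In this section $\mu$ is an extremal invariant mean on $G$, and $\lambda$ is an invariant mean on $H$. We fix homomorphisms $\pi_1,\pi_2:H\to G$ such that $\pi_1$, $\pi_2$ and $\pi_1-\pi_2$ have index at most $m$. For a trigonometric polynomial $P$ on $H$ and bounded real functions $f_0,f_1,f_2$ on $G$, define
\[
I_P(f_0,f_1,f_2)=\int_H P(t)\,\mu\bigl(f_0\cdot T_{\pi_1t}f_1\cdot T_{\pi_2t}f_2\bigr)\,d\lambda(t).
\]
We first show that functions with small Fourier coefficients contribute little to $I_P$.

\begin{lemma}\label{lem:vdc}
Suppose that $\|f_0\|,\|f_1\|,\|f_2\|\le1$, and that $\sup_\chi|\widehat{f_j}(\chi)|\le\theta$ for $j=1$ or for $j=2$. Then $|I_P(f_0,f_1,f_2)|\le m\sqrt\theta\,\|\widehat P\|_1$.
\end{lemma}

\begin{proof}
By symmetry and linearity, assume that $j=1$ and that $P=\xi$ is a character. Put $c=I_\xi(f_0,f_1,f_2)$. On $\ell^\infty(H\times G)$, the positive semidefinite form
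\[
[X,Y]=\int_H\int_G X(t,a)\overline{Y(t,a)}\,d\mu(a)\,d\lambda(t)
\]
is invariant under the shifts $S_hX(t,a)=X(t+h,a)$. Take
\[
X(t,a)=\xi(t)f_1(a+\pi_1t)f_2(a+\pi_2t),\qquad Y(t,a)=f_0(a),
\]
so that $[X,Y]=c$ and $S_hY=Y$. The function
\[
h\mapsto[S_h(X-cY),X-cY]=[S_hX,X]-(2-\|f_0\|^2)|c|^2
\]
is positive definite, so its mean is nonnegative. Hence
\begin{equation}\label{eq:vdc}
|c|^2\le\int_H\bigl|[S_hX,X]\bigr|\,d\lambda(h).
\end{equation}

Let $u_h=f_1\cdot T_{\pi_1h}f_1$, $v_h=f_2\cdot T_{\pi_2h}f_2$ and $L=(\pi_1-\pi_2)(H)$. By Lemmas \ref{lem:atoms} and \ref{lem:wiener}(i),
\[
[S_hX,X]=\xi(h)\int_H\langle T_{(\pi_1-\pi_2)t}u_h,v_h\rangle\,d\lambda(t)
=\xi(h)\sum_{\gamma\in L^\perp}\widehat{u_h}(\gamma)\overline{\widehat{v_h}(\gamma)}.
\]
Here $|\widehat{v_h}(\gamma)|\le\|f_2\|^2\le1$ and $\widehat{u_h}(\gamma)=\langle T_{\pi_1h}f_1,\gamma f_1\rangle$. By Lemmas \ref{lem:atoms} and \ref{lem:wiener}(ii) and Bessel's inequality,
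\[
\int_H|\widehat{u_h}(\gamma)|^2\,d\lambda(h)\le m\sum_\chi|\widehat{f_1}(\chi)|^2\,|\widehat{\gamma f_1}(\chi)|^2\le m\theta^2.
\]
Since $|L^\perp|\le m$, inequality \eqref{eq:vdc} and Cauchy--Schwarz give $|c|^2\le m^{3/2}\theta\le m^2\theta$.
\end{proof}

We can now replace two copies of a function by a partial sum of its Fourier series.

\begin{proposition}\label{prop:count}
Let $f:G\to[0,1]$ have $\mu(f)=\delta>0$, and let $0<\eps<1$. There are a set $\Gamma\subset\widehat G$ containing $1$, of size at most $M=M(\delta,\eps,m)$, and a trigonometric polynomial $P\ge0$ on $H$, such that $g=\sum_{\chi\in\Gamma}\widehat f(\chi)\chi$ is real and
\[
|I_P(F,f,f)-\mu(Fg^2)|\le4\eps\qquad\text{for every }F:G\to[0,1].
\]
\end{proposition}

\begin{proof}
Let $n=\lceil6/\eps^2\rceil$. Define a decreasing sequence and the corresponding sets of characters by
\[
\theta_0=\delta,\qquad\theta_{i+1}=\eps^2m^{-2}n^{-4/\theta_i^2},\qquad\Gamma_i=\{\chi:|\widehat f(\chi)|\ge\theta_i\}.
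\]
The sets $\Gamma_i$ increase, contain $1$, and are closed under conjugation. By Bessel's inequality, $|\Gamma_i|\le\theta_i^{-2}$, and there is an index $0\le i<n$ with
\begin{equation}\label{eq:gap}
\sum_{\chi\in\Gamma_{i+1}\setminus\Gamma_i}|\widehat f(\chi)|^2\le\frac1n.
\end{equation}
Take $\Gamma=\Gamma_{i+1}$ and $M=\theta_n^{-2}$. Let $P$ be given by Lemma \ref{lem:fejer} for $\Xi=\{\chi\circ\pi_j:\chi\in\Gamma_i,\ j=1,2\}$, so that $\|\widehat P\|_1\le n^{2/\theta_i^2}$.

The functions $g$ and $f-g$ are real and orthogonal, so both have norm at most $1$. The Fourier coefficients of $f-g$ have modulus less than $\theta_{i+1}$. By Lemma \ref{lem:vdc},
\begin{equation}\label{eq:replace}
|I_P(F,f,f)-I_P(F,g,g)|\le|I_P(F,f-g,f)|+|I_P(F,g,f-g)|\le2m\sqrt{\theta_{i+1}}\,\|\widehat P\|_1\le2\eps.
\end{equation}

Next, for $j=1,2$,
\[
\int_HP(t)\|T_{\pi_jt}g-g\|^2\,d\lambda(t)=\sum_{\chi\in\Gamma}|\widehat f(\chi)|^2\,\lambda\bigl(P|\chi\circ\pi_j-1|^2\bigr)\le\frac2n+\frac4n\le\eps^2,
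\]
where we used Lemma \ref{lem:fejer} for $\chi\in\Gamma_i$ and \eqref{eq:gap} for the other terms. Since $|F|\le1$ and $\|g\|\le1$,
\[
\bigl|\mu(F\cdot T_{\pi_1t}g\cdot T_{\pi_2t}g)-\mu(Fg^2)\bigr|\le\|T_{\pi_1t}g-g\|+\|T_{\pi_2t}g-g\|.
\]
Integrating against $P$ and applying Cauchy--Schwarz gives $|I_P(F,g,g)-\mu(Fg^2)|\le2\eps$. Together with \eqref{eq:replace}, this proves the proposition.
\end{proof}

\section{Bohr sets in \texorpdfstring{$\phi_1(A)+\phi_2(A)+\phi_3(A)$}{phi1(A)+phi2(A)+phi3(A)}}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{th:density}]
Let $f=1_A$, and let $\mu$ be an extremal invariant mean with $\mu(f)=\delta$. Consider the group
\[
H=\{(s_1,s_2)\in G\times G:\phi_1(s_1)+\phi_2(s_2)=0\},
\]
with its coordinate projections $\pi_1,\pi_2$ and any invariant mean $\lambda$. Note that $(x+s,s)\in H$ if and only if $\phi_1(x)=\phi_3(s)$. Thus the images of $\pi_1$, $\pi_2$ and $\pi_1-\pi_2$ are
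\[
\phi_1^{-1}(\phi_2(G)),\qquad\phi_2^{-1}(\phi_1(G)),\qquad\phi_1^{-1}(\phi_3(G)),
\]
each of index at most $m$. Apply Proposition \ref{prop:count} with $\eps=\delta^3/6$ to obtain $M$, $\Gamma$, $P$ and $g$.

Let $F$ be the indicator function of $A+\ker\phi_3$, and put $J(y)=\mu(T_yF\cdot g^2)$. We claim that
\begin{equation}\label{eq:criterion}
J(y)>4\eps\quad\Longrightarrow\quad\phi_3(y)\in\phi_1(A)+\phi_2(A)+\phi_3(A).
\end{equation}
Indeed, if $J(y)>4\eps$, then $I_P(T_yF,f,f)>0$. So there are $a\in G$ and $(s_1,s_2)\in H$ with $a+s_1\in A$, $a+s_2\in A$ and $\phi_3(a+y)\in\phi_3(A)$. The claim follows from
\[
\phi_1(a+s_1)+\phi_2(a+s_2)+\phi_3(a+y)=\phi_3(y).
\]

Since $1\in\Gamma$, we have $\mu(fg)=\sum_{\chi\in\Gamma}|\widehat f(\chi)|^2\ge\delta^2$. By Cauchy--Schwarz,
\[
J(0)\ge\mu(fg^2)\ge\frac{\mu(fg)^2}{\mu(f)}\ge\delta^3=6\eps.
\]
Expanding $g^2$ gives
\[
J(y)=\sum_{\chi,\chi'\in\Gamma}\widehat f(\chi)\widehat f(\chi')\,\mu(F\chi\chi')\,\overline{\chi(y)\chi'(y)}.
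\]
Hence $J$ is a trigonometric polynomial with at most $M^2$ frequencies, and $\|\widehat J\|_1\le\bigl(\sum_{\chi\in\Gamma}|\widehat f(\chi)|\bigr)^2\le M$. Like $F$, it is invariant under translation by $\ker\phi_3$. Each of its frequencies is therefore trivial on $\ker\phi_3$, and can be written as $\psi\circ\phi_3$ with $\psi\in\widehat G$. Let $\Lambda$ consist of one such $\psi$ for each frequency, together with the elements of $\phi_3(G)^\perp$.

Suppose that $w\in B(\Lambda;\eps/M)$. Every $\gamma\in\phi_3(G)^\perp$ has $\operatorname{Re}\gamma(w)>0$, so the sum of these $\gamma(w)$ is nonzero. Thus $w=\phi_3(y)$ for some $y$. Every frequency of $J$ is within $\eps/M$ of $1$ at $y$, so $J(y)\ge J(0)-\eps\ge5\eps$. By \eqref{eq:criterion}, $w$ lies in the sumset. The theorem follows with $k=\lfloor M^2\rfloor+m$ and $\eta=\eps/M$.
\end{proof}

\section{Bohr sets in \texorpdfstring{$\phi_1(A_i)+\phi_2(A_i)-\phi_2(A_i)$}{phi1(Ai)+phi2(Ai)-phi2(Ai)}}\label{sec:partition}

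Both partition theorems use the following form of Bogolyubov's argument.

\begin{lemma}\label{lem:bogo}
Let $\rho:G\to[0,1]$ be positive definite, let $\phi:G\to G$ have index at most $m$, and let $\lambda$ be an invariant mean on $G$. If $A\subset G$ satisfies $\lambda(1_A\cdot(\rho\circ\phi))\ge c>0$, then $\phi(A)+\supp\rho$ contains a Bohr-$(16m/c^2,c/2)$ set.
\end{lemma}

\begin{proof}
The function $J(w)=\int1_A(s)\rho(w-\phi(s))\,d\lambda(s)$ vanishes off $\phi(A)+\supp\rho$. Since $\rho$ is real and positive definite, it is even, so $J(0)\ge c$. Write $\rho=\check\sigma$, where $\sigma\ge0$ has total mass $\rho(0)\le1$. Let $\sigma_0$ be the nonatomic part of $\sigma$. Lemma \ref{lem:wiener}(ii), applied to $\chi(w)\,d\sigma_0(\chi)$ and $\pi=-\phi$, shows that $\sigma_0$ contributes nothing to $J(w)$. Hence
\[
J(w)=\sum_\chi\sigma(\{\chi\})\,b(\chi)\,\chi(w),\qquad\text{where }b(\chi)=\lambda\bigl(1_A\cdot\overline{\chi\circ\phi}\bigr).
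\]
The map $\chi\mapsto\chi\circ\phi$ is at most $m$-to-one, so $\sum_\chi|b(\chi)|^2\le m$ by Bessel's inequality. Thus $\Lambda=\{\chi:|b(\chi)|\ge c/4\}$ has at most $16m/c^2$ elements. If $w\in B(\Lambda;c/2)$, then $|b(\chi)|\,|\chi(w)-1|\le c/2$ for every $\chi\in\widehat G$, and so $J(w)\ge c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:partition}]
Fix an invariant mean $\lambda$ on $G$, and order the cells so that the numbers $\delta_i=\lambda(1_{A_i})$ are nonincreasing. Let $R\ni0$ be a set of coset representatives for $\phi_2(G)$. Then
\[
\mu(u)=\frac1{|R|}\sum_{z\in R}\int u(z+\phi_2(s))\,d\lambda(s)
\]
is an invariant mean on $G$, and $f_i=1_{\phi_2(A_i)}$ has $\mu(f_i)\ge\delta_i/m$. The function $\rho_i(x)=\mu(f_i\cdot T_xf_i)$ is positive definite, takes values in $[0,1]$, and vanishes off $\phi_2(A_i)-\phi_2(A_i)$. Moreover $\rho_i-\mu(f_i)^2$ is positive definite, being the correlation function of $f_i-\mu(f_i)$. Products of positive definite functions are positive definite, so expanding the product gives
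\begin{equation}\label{eq:product}
\lambda\Bigl(\prod_{i\le j}\rho_i\circ\phi_1\Bigr)\ge p_j:=\prod_{i\le j}(\delta_i/m)^2\qquad(0\le j\le r).
\end{equation}

Let $j$ be the least index with $\sum_{i>j}\delta_i\le p_j/2$; then $1\le j\le r$. Put $q=2mr$. For $l<j$ we have $r\delta_{l+1}>p_l/2$, and hence $p_{l+1}/q\ge(p_l/q)^3$. As $p_0=1$, it follows that $p_j/q\ge q^{-3^r}=c$. By \eqref{eq:product},
\[
\sum_{i\le j}\lambda\bigl(1_{A_i}\cdot(\rho_i\circ\phi_1)\bigr)\ge\lambda\Bigl(1_{A_1\cup\dots\cup A_j}\prod_{i\le j}\rho_i\circ\phi_1\Bigr)\ge p_j-\sum_{i>j}\delta_i\ge\frac{p_j}2\ge rc.
\]
One of the terms on the left is at least $c$, and Lemma \ref{lem:bogo} applies to that cell.
\end{proof}

\section{Bohr sets in \texorpdfstring{$B+C+A_i$}{B+C+Ai}}\label{sec:BC}

\begin{proof}[Proof of Theorem \ref{th:BC}]
Let $(\Phi_N)$ be a F{\o}lner net, that is, a net of nonempty finite subsets of $G$ with $|(\Phi_N+x)\triangle\Phi_N|=o(|\Phi_N|)$ for every $x$. Every abelian group has one. Averaging over $b$ and $c$ with invariant means that attain $d^*(B)$ and $d^*(C)$, we find $b_N,c_N\in G$ such that
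\[
E_N=\{y\in\Phi_N:b_N+y\in B,\ c_N-y\in C\}
\]
has at least $\beta|\Phi_N|$ elements. Put $\rho_N(x)=|E_N\cap(E_N-x)|/|E_N|$. After passing to a subnet, $\rho_N$ converges pointwise to some $\rho:G\to[0,1]$, and for each $s\in G$ the cell containing $s-b_N-c_N$ is eventually constant. Let $A_i'$ be the set of $s$ for which this cell is $A_i$. The sets $A_i'$ partition $G$.

If $s\in A_i'$ and $\rho(x)>0$, then for some $N$ we have $s-b_N-c_N\in A_i$ and there is a $y$ with $y,y+x\in E_N$. Therefore
\[
s+x=(b_N+y+x)+(c_N-y)+(s-b_N-c_N)\in B+C+A_i.
\]
This shows that $A_i'+\supp\rho\subset B+C+A_i$.

For finitely supported $z:G\to\C$, Cauchy--Schwarz over $y\in\Phi_N$ gives
\begin{align*}
\sum_{x,x'}z(x)\overline{z(x')}\rho_N(x-x')&=\frac1{|E_N|}\sum_{y\in G}\Bigl|\sum_xz(x)1_{E_N}(y+x)\Bigr|^2\\
&\ge\frac1{|E_N||\Phi_N|}\Bigl|\sum_xz(x)\,|E_N\cap(\Phi_N+x)|\Bigr|^2\ge\beta\Bigl|\sum_xz(x)\Bigr|^2-o(1).
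\end{align*}
So $\rho-\beta$ is positive definite, and any invariant mean $\lambda$ has $\lambda(\rho)\ge\beta$. Choose $i$ with $\lambda(1_{A_i'}\rho)\ge\beta/r$, and apply Lemma \ref{lem:bogo} with $\phi$ the identity.
\end{proof}

\section{Open questions}\label{sec:open}

The tower in Theorem \ref{th:density} comes only from the sequence $(\theta_i)$ in Proposition \ref{prop:count}. Fox, Pham and Zhao \cite{fpz} showed that a tower is unavoidable in Roth's theorem with popular differences, where the count must also come close to $\delta^3$. Theorem \ref{th:density} needs only a positive count, so better bounds may be possible.

\begin{question}
For fixed $m$, can $k$ and $1/\eta$ in Theorem \ref{th:density} be taken polynomial in $1/\delta$?
\end{question}

\end{document}
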